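# A short proof that tandem duplication distance is NP-complete, even over two letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese and Pilati proved that the tandem duplication distance problem is NP-complete over five letters. Lafond, Zhu and Zou proved it for four. We give a short, direct reduction from Vertex Cover that needs only two letters and uses no earlier result about duplications. An optional extension shows that the source string can be fixed to $ab$.

## 1. Introduction

A *(tandem) duplication* is a step $XDY\Rightarrow XDDY$, where $X,D,Y$ are strings and $D$ is nonempty. A *derivation* is a sequence of such steps. Let $\operatorname{dist}(S,T)$ be the least number of steps in a derivation of $T$ from $S$, or $\infty$ if there is none. The problem TD-Dist asks, given $S$, $T$ and $k$, whether $\operatorname{dist}(S,T)\le k$.

### Previous results

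Leupold, Mitrana and Sempere [8] asked for the complexity of this problem. Lafond, Zhu and Zou [5] proved it NP-complete over unbounded alphabets, even when the letters of $S$ are distinct. They reduce Clique to an intermediate problem, Cost-Effective Subgraph, and reduce that problem to TD-Dist.

Cicalese and Pilati [3] obtained NP-complete instances over five letters, with $\operatorname{dist}(S,T)<\infty$ guaranteed. They encode the instances of [5] using square-free words and classify every string that can occur in a derivation. The best previous bound that I know of is four letters. It appears in the journal version [6] of [5], and is also obtained by encoding the unbounded-alphabet construction with square-free words (see the account in [7]).

The binary case is listed as open in [3]. Alon, Bruck, Farnoud and Jain [1, Section VI] ask for the complexity of computing the distance of a binary string from its square-free root.

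### What is new

**Theorem 1.** For every $\sigma\ge2$, TD-Dist over an alphabet of size $\sigma$ is NP-complete. It remains NP-hard on instances with $\operatorname{dist}(S,T)<\infty$.

The case $\sigma=5$ is the main theorem of [3]. To my knowledge, the cases $\sigma=2,3$ are new. The unary case is trivial, since $\operatorname{dist}(a^i,a^j)=\lceil\log_2(j/i)\rceil$ for $1\le i\le j$.

The whole proof is in Sections 2–4. Its only outside ingredient is Karp's theorem [4] that it is NP-hard to decide, given a graph $G$ and an integer $k$, whether $G$ has a vertex cover of size at most $k$. The proof thus replaces both the reduction of [5] and the encodings built on it. It needs no intermediate problem, no square-free words and no description of the intermediate strings of a derivation.

Section 5, which is not needed for Theorem 1, shows that the root problem of [1] is NP-hard as well.

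**Theorem 2.** Given $k$ and a string $T\in\{a,b\}^*$ derivable from $ab$, it is NP-complete to decide whether $\operatorname{dist}(ab,T)\le k$.

### The idea

All new factors (contiguous substrings) created by one duplication pass through one point, where the two copies meet. We place patterns in $T$ whose possible overlaps describe a graph, so that the steps creating these patterns yield a vertex cover. Conversely, a vertex cover lets us create all the patterns. We then erase the record of which cover was used, by overwriting everything else with distinct "fillers". This wastes no steps, because every derivation must spend one step on each filler.

The observation about new factors was used in [1] to bound distances by counting factors of a fixed length. The general scheme, in which the optimum is a fixed cost plus the vertex cover number, is familiar from the smallest grammar problem [2].

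## 2. Binary strings as lists of integers

Fix an integer $N\ge1$. Encode a nonempty list $x=x_1x_2\cdots x_\ell$ of integers $x_i\ge -N$ by the string

$$\langle x\rangle=a^{N+x_1}\,b\,a^{N+x_2}\,b\cdots b\,a^{N+x_\ell}.$$

Every string over $\{a,b\}$ encodes exactly one list. A list *occurs* in another list if it is a contiguous part of it.

**Lemma 1.** If $\langle x\rangle\Rightarrow\langle y\rangle$, then $y$ has a position, called the *junction*, such that the entries before it form a prefix of $x$ and the entries after it form a suffix of $x$.

*Proof.* The string $\langle y\rangle=(XD)(DY)$ is a prefix of $\langle x\rangle$ followed by a suffix of $\langle x\rangle$. The letters $b$ divide $\langle y\rangle$ into possibly empty runs of $a$'s, one for each position of $y$. Take the run in which this prefix and suffix meet. ∎

**Lemma 2.** For lists with entries in $\{0,\dots,N\}$, each of the following *moves* can be performed by one duplication of the encoding.

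- **Raise:** replace an entry $p$ by an entry $c$ with $p<c\le N$.
- **Copy:** replace $p\,U\,q$ by $p\,U\,c\,U\,q$, where $p,q$ are entries, $U$ is a list and $0\le c\le N$. When $U$ is empty, we call this *inserting* $c$.

*Proof.* To raise, duplicate $a^{c-p}$ inside the run $a^{N+p}$.

To copy, write $\langle pUq\rangle=a^{N+p}\,W a^{N+q}$. Here $W=b\langle U\rangle b$, or $W=b$ if $U$ is empty. Duplicating the factor $a^N W a^c$ gives

$$a^{N+p}\,W\,a^{N+c}\,W\,a^{N+q}=\langle pUcUq\rangle. \qquad ∎$$

## 3. The reduction

Let $G$ be a simple graph with $m\ge1$ edges and $n$ vertices, and let $\tau$ be the minimum size of a vertex cover. Name the edges $1,\dots,m$ and the vertices $m+1,\dots,m+n$. For each edge $e$ and each endpoint $v$ of $e$, define the lists

$$
\begin{aligned}
P(v,e)&=0^{m-e}\;v\;1\,2\cdots e, &\qquad A&=0^{m}\;1\,2\cdots m,\\
Q(e)&=e\;e, & B(v,e)&=0^{m-e}\;v\;1\,2\cdots(e-1)\;0\;e .
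\end{aligned}
$$

Exponents denote repetition. These lists have two evident properties.

- **(A)** Raising the last $0$ of $A$ to $v$ gives a list containing $P(v,e)$ for every edge $e$ at $v$.
- **(B)** Raising the last $0$ of $B(v,e)$ to $e$ gives a list containing $P(v,e)$ and $Q(e)$.

Let $s$ consist of $n$ blocks $A$, followed by the $2m$ blocks $B(v,e)$ in any order. Its length is $L=2m(m+n+2)$.

Let $R_1,\dots,R_r$, where $r=3m$, be all the lists $P(v,e)$ and $Q(e)$. Put $h=2L(r+1)$, and call the $h$ integers $m+n+1,\dots,m+n+h$ *fillers*. Split them into lists $H_0,\dots,H_r$ of length $2L$, using each filler once, and let

$$t=H_0\,R_1\,H_1\,R_2\cdots R_r\,H_r .$$

Finally, take $N=m+n+h$ and

$$S=\langle 0\,s\,0\rangle,\qquad T=\langle 0\,t\,0\rangle .$$

These binary strings have polynomial length and can be built in polynomial time. We will prove that

$$\operatorname{dist}(S,T)=h+m+\tau. \tag{1}$$

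The *patterns* are the lists $R_1,\dots,R_r$ together with the fillers, viewed as lists of length one. Every pattern occurs in $t$.

**Lemma 3.**

1. No pattern occurs in $0\,s\,0$.
2. Suppose that occurrences of two distinct patterns in some list share a position. Then the two patterns are either $P(v,e)$ and $P(v,f)$, with the same vertex, or $P(v,e)$ and $Q(e)$, with the same edge.

*Proof.* (1) The list $0s0$ contains no filler and no two adjacent equal nonzero entries. So only a pattern $P(v,e)$ could occur, and its entry $v$ would lie in some block $B(v,f)$. Every block ends in a nonzero entry, so exactly $m-f$ zeros immediately precede this $v$. Hence $e\ge f$. But this $v$ is followed by $1\cdots(f-1)\,0$, so $e<f$, a contradiction.

(2) A filler occurs in no other pattern, and $Q(e)$ and $Q(f)$ have no common entry when $e\ne f$. Two cases remain.

Suppose that $P(v,e)$ and $P(w,f)$ share a position.

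- If it holds a vertex, then that vertex is both $v$ and $w$.
- If it holds $0$, then the first nonzero entry to its right is both $v$ and $w$.
- If it holds an edge $i$, then the entry $i$ places to its left is both $v$ and $w$.

Suppose that $P(v,f)$ and $Q(e)$ share a position. This position holds $e$, and so does one of its two neighbours. If $e\neq f$, then both neighbours lie inside the occurrence of $P(v,f)$. This is impossible, since $e$ occurs only once in $P(v,f)$. ∎

## 4. Proof of Theorem 1

**Lemma 4 (upper bound).** Let $N\ge m+n+h$ and $p,q\in\{0,\dots,N\}$. Then $h+m+\tau$ moves turn $p\,s\,q$ into $p\,t\,q$.

*Proof.* Let $C$ be a vertex cover of size $\tau$. For each $v\in C$, apply (A) to a separate block $A$. Write each edge as $e=uv$ with $u\in C$, and apply (B) to $B(v,e)$. These $\tau+m$ moves turn $s$ into a list $z$ of length $L$ that contains all of $R_1,\dots,R_r$.

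Let $\ast$ stand for a filler whose value we will choose shortly. Continue as follows.

1. Copy the last $z$ repeatedly to obtain $p\;z\ast z\ast\cdots\ast z\;q$, with $r$ copies of $z$.
2. In the $i$-th copy of $z$, keep one occurrence of $R_i$ and raise every other entry to $\ast$.
3. The $r+1$ stretches of $\ast$'s before, between and after the kept occurrences now each have length less than $2L$. Insert $\ast$'s until each has length exactly $2L$.

The result is $p\,t\,q$ with every filler written as $\ast$. Each move in stages 1–3 writes exactly one $\ast$, and no $\ast$ is later copied or changed. So these stages take exactly $h$ moves, and we may give each $\ast$, when it is written, the value required at its final position in $t$. The raises are legal because every filler exceeds every entry of $z$. ∎

Now view an arbitrary derivation over $\{a,b\}$ as a sequence of lists. A pattern absent from the first list is *born* at the first step after which it occurs. By Lemma 1, its occurrences just after that step contain the junction. Therefore **any two patterns born at the same step share a position**.

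**Lemma 5 (lower bound).** For any $N$, consider a derivation whose first list contains no pattern and whose last list contains every pattern. Then there are at least $h+m+\tau$ steps at which a pattern is born.

*Proof.* By Lemma 3(2), these steps are of three kinds.

- There are $h$ steps at which a filler is born alone.
- For each edge $e=uv$, there is one step at which $Q(e)$ is born. Only $P(u,e)$ or $P(v,e)$ can be born with it, and not both. This accounts for $m$ further steps.
- At each remaining step, all patterns born have the form $P(v,\cdot)$ for a single vertex $v$. Label the step with $v$.

For each edge $e=uv$, at least one of $P(u,e)$ and $P(v,e)$ is born at a step of the third kind. The labels therefore form a vertex cover, so there are at least $\tau$ steps of the third kind. ∎

*Proof of Theorem 1.* Lemmas 2 and 4 give "$\le$" in (1). Lemmas 3(1) and 5 give "$\ge$". So $\operatorname{dist}(S,T)$ is always finite, and it is at most $h+m+k$ exactly when $G$ has a vertex cover of size at most $k$. This proves NP-hardness over every alphabet containing $a$ and $b$.

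If all $\sigma$ letters are required to appear, append the same string of $\sigma-2$ distinct new letters to $S$ and to $T$. Letter counts never decrease in a derivation, so no new letter can lie in a duplicated factor. The distance is therefore unchanged.

Finally, every duplication lengthens the string. A derivation of $T$ thus has at most $|T|$ steps, on strings of length at most $|T|$, and can be checked in polynomial time. Hence the problem is in NP. ∎

## 5. Extension: the source can be $ab$

To prove Theorem 2, we build $s$ from $ab$ one entry at a time. The target keeps a record of every stage, which makes the cost of this construction unavoidable.

Keep the lists $s=s_1\cdots s_L$ and $t$. Put $M=m+n+h$ and define new entries

$$\alpha=M+1,\qquad \beta=M+2,\qquad g_i=M+L+5-i\quad(0\le i\le L+2).$$

Now let $N=2^d$ be the least power of two with $N\ge g_0$. Let $K_i=\alpha\,s_1\cdots s_i\,\beta$ for $0\le i\le L$, and define

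$$T'=\big\langle\, g_0K_0\;g_1K_1\cdots g_LK_L\;g_{L+1}\;\alpha\,t\,\beta\;g_{L+2}\,\big\rangle\,b .$$

This string can be built in polynomial time. Theorem 2 follows once we show that

$$\operatorname{dist}(ab,T')=(d+2L+5)+(h+m+\tau). \tag{2}$$

**Upper bound.** Use $d$ duplications to reach $a^Nb$, and one more to reach $a^{N+g_0}b$. Since $g_{L+2}<g_0$, we can duplicate the suffix $a^{N+g_{L+2}}b$, which gives $\langle g_0\,g_{L+2}\rangle b$.

From now on we use moves and leave the last $b$ alone. Two insertions give $g_0K_0\,g_{L+2}$. For $i=1,\dots,L$, copy $K_{i-1}$ with $g_i$ in the middle, and insert $s_i$ in the second copy to make it $K_i$. Then copy $K_L$ with $g_{L+1}$ in the middle.

So far we have used $d+2+2+2L+1=d+2L+5$ steps. By Lemma 4, another $h+m+\tau$ steps turn the last copy of $K_L=\alpha s\beta$ into $\alpha t\beta$.

**Lower bound.** Call the $L+1$ lists $K_i$ and the $L+3$ one-entry lists $g_i$ *new patterns*. Every pattern, old or new, occurs in the list of $T'$. Every pattern also has a positive entry, whereas the list of $ab$ has none.

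We claim that a new pattern cannot share a position with a different pattern.

- The entry $g_i$ occurs in no other pattern.
- Any position in an occurrence of $K_i$ determines that occurrence. It extends from the nearest $\alpha$ at or before the position to the nearest $\beta$ at or after it. So $K_i$ and $K_j$ cannot share a position when $i\ne j$.
- An old pattern contains neither $\alpha$ nor $\beta$. If it shared a position with $K_i$, it would lie inside $s_1\cdots s_i$, contrary to Lemma 3(1).

Hence, in any derivation of $T'$ from $ab$, the new patterns are born alone, at $2L+4$ different steps. By Lemma 5, old patterns are born at $h+m+\tau$ or more other steps. It remains to find $d+1$ steps at which no pattern is born.

The number of $a$'s at most doubles in each step. During the first $d$ steps it is therefore at most $N$, so no entry is positive and no pattern is born.

Next consider the first step after which $\alpha$ or $\beta$ occurs. It comes after step $d$. By Lemma 1, its junction is the only position holding $\alpha$ or $\beta$. A pattern born at this step would contain the junction, so it would be some $K_i$. This is impossible, because $K_i$ contains both $\alpha$ and $\beta$.

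The derivation therefore has at least $(2L+4)+(h+m+\tau)+(d+1)$ steps. This proves (2) and Theorem 2. ∎

The source $ab$ is square-free and its letters are distinct. So Theorem 2 also recovers the additional properties of the source strings in [3] and [5].

## References

1. N. Alon, J. Bruck, F. Farnoud and S. Jain. Duplication distance to the root for binary sequences. *IEEE Trans. Inform. Theory* 63 (2017). arXiv:1611.05537.
2. M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai and A. Shelat. The smallest grammar problem. *IEEE Trans. Inform. Theory* 51 (2005), 2554–2576.
3. F. Cicalese and N. Pilati. The tandem duplication distance problem is hard over bounded alphabets. *IWOCA 2021*, LNCS 12757, 179–193. arXiv:2004.02338.
4. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.
5. M. Lafond, B. Zhu and P. Zou. The tandem duplication distance is NP-hard. *STACS 2020*, LIPIcs 154, article 15. arXiv:1906.05266.
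6. M. Lafond, B. Zhu and P. Zou. Computing the tandem duplication distance is NP-hard. *SIAM J. Discrete Math.* 36 (2022).
7. W. Lai, A. Liyanage, B. Zhu and P. Zou. Beyond the longest letter-duplicated subsequence problem. arXiv:2112.05725.
8. P. Leupold, V. Mitrana and J. M. Sempere. Formal languages arising from gene repeated duplication. In *Aspects of Molecular Computing*, LNCS 2950, 2004, 297–308.
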